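\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cc}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bb}{\mathbb B}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbW}{\mathbb W}
\newcommand{\oo}{{\boldsymbol\omega}}
\newcommand{\caA}{\mathcal A}
\newcommand{\caD}{\mathcal D}
\newcommand{\caG}{\mathcal G}
\newcommand{\caJ}{\mathcal J}
\newcommand{\caK}{\mathcal K}
\newcommand{\caS}{\mathcal S}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Class}{\mathrm{Class}}
\newcommand{\ClassA}{\mathrm{ClassA}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the classification of asymmetric gapped Hamiltonians on quantum spin chains}
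\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ogata's theorem that the two edge degeneracies classify the non-degenerate asymmetric MPS Hamiltonians up to type II-$C^1$-equivalence. Each such Hamiltonian is deformed to a classical one that depends only on these two numbers. The bond dimension of the bulk state is lowered along a family of tiling states, and no singular limit occurs. The finite volume ground states stay exactly degenerate, so the theorem holds for the finer type I-$C^1$-equivalence as well. The bulk classification follows as a corollary.
\end{abstract}

\section{Introduction}

In \cite{O1}, Ogata extended the matrix product state (MPS) Hamiltonians of \cite{FNW} to a family, $\ClassA$, in which the two edges of the chain may have different ground state degeneracies. This family was characterized in \cite{O2}. The main theorem of \cite{O3} says that on its non-degenerate part $\ClassA'$, the two degeneracies determine the type II-$C^1$-class. Results of this kind had been obtained for product vacua with boundary states in \cite{BN}, and for injective MPS in \cite{BO,SW}.

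The difficulty is that Hamiltonians with equal edge degeneracies can have bulk states of different bond dimensions. In \cite{O3}, the bond dimension is lowered along a path of matrices with a singular endpoint. One then has to compute the limiting ground state spaces, prove their intersection property, bound overlaps uniformly near the singularity, and return to $\ClassA'$ through the main theorem of \cite{O2}. We know of no other proof.

In this paper all of these steps are avoided. We use an explicit family of tiling states which has two matrix product representations. One of them is joined to the given Hamiltonian by three polynomial deformations. The other remains regular at the point where the bulk state becomes a product state. A single gap estimate therefore covers the whole path. No result of \cite{O2} or \cite{O3} is used; the ideas we take from \cite{O3} and elsewhere are indicated where they occur.

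We fix the spin dimension $n\ge2$ and an orthonormal basis $\psi_1,\dots,\psi_n$ of $\cc^n$. The algebra of observables in $S\subset\bbZ$ is $\caA_S$, and $E_{ij}$ denotes a matrix unit.

\subsection{$\ClassA'$ and its $C^1$-classification}

Let $\caJ_m$ be the set of positive translation invariant interactions of length at most $m$, and $\caJ=\bigcup_m\caJ_m$. For $\Phi\in\caJ$, the Hamiltonian $H_\Phi$ is the family of operators $H_{\Phi,I}=\sum_{S\subset I}\Phi(S)$, indexed by finite intervals. It is \emph{gapped} if the lowest eigenvalue of $H_{\Phi,I}$ is separated from the other eigenvalues, uniformly in all long intervals $I$.

\begin{defn}
For gapped $H_{\Phi_0},H_{\Phi_1}$, we write $H_{\Phi_0}\simeq_{II}H_{\Phi_1}$ if $\Phi_0$ and $\Phi_1$ are joined by a continuous, piecewise $C^1$ path $\Phi(t)$ in some $\caJ_m$ with the following property. There are $\gamma>0$, $N_0$, positive numbers $\varepsilon_N\to0$, and smooth functions $\alpha\le\beta$ such that, for $N\ge N_0$ and $t\in[0,1]$, the eigenvalues of $H_{\Phi(t),[0,N-1]}$ within $\varepsilon_N$ of the lowest one lie in $[\alpha(t),\beta(t)]$, and all others are at least $\beta(t)+\gamma$. If this holds with $\varepsilon_N=0$, we write $H_{\Phi_0}\simeq_IH_{\Phi_1}$.
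\end{defn}

For a tuple $\bb=(B_1,\dots,B_n)$ in $\Mat_k$ and a word $w=\mu_1\cdots\mu_N$, put $B_w=B_{\mu_1}\cdots B_{\mu_N}$ and $\psi_w=\psi_{\mu_1}\otimes\cdots\otimes\psi_{\mu_N}$. Let $\caK_N(\bb)$ be the span of the $B_w$ with $|w|=N$, and set
\[
\Gamma_N(Z)=\sum_{|w|=N}\Tr(ZB_w^*)\,\psi_w,\qquad T_\bb(Z)=\sum_\mu B_\mu ZB_\mu^*,\qquad Z\in\Mat_k .
\]
The interaction $\Phi_{m,\bb}$ assigns to each interval of length $m$ the projection onto $(\Ran\Gamma_m)^\perp$. A tuple $\oo$ in $\Mat_{n_0}$ is \emph{primitive} if $\caK_N(\oo)=\Mat_{n_0}$ for some $N$.

$\ClassA'$ is the union of sets $\Class(n,n_0,k_R,k_L)$, where $n_0\ge1$ and $k_R,k_L\ge0$. A member $\bb$ of this set is a tuple in $\Mat_{n_0}\otimes\Mat_{k_R+k_L+1}$. It comes with a matrix $\Lambda=\diag(\lambda_{-k_R},\dots,\lambda_{k_L})$ and an algebra $\caD\subset\Mat_{k_R+k_L+1}$ satisfying the following.
\begin{description}
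\item[(C1)] $\lambda_0=1$, and $0<|\lambda_i|<1$ for $i\ne0$. The $\lambda_i$ with $i<0$ are distinct, and so are those with $i>0$.
\item[(C2)] $\caD$ is unital and consists of upper triangular matrices with constant diagonal, and $\Lambda\caD\Lambda^{-1}=\caD$. The corner map $Z\mapsto(Z_{ij})_{i\le0\le j}$ is a bijection from $\caD$ onto the $(k_R+1)\times(k_L+1)$ matrices.
\item[(C3)] $B_\mu\in\Mat_{n_0}\otimes\caD\Lambda$, and there is a least $l_\bb\ge1$ such that $\caK_N(\bb)=\Mat_{n_0}\otimes\caD\Lambda^N$ for all $N\ge l_\bb$.
\end{description}
The definition in \cite{O1,O3} presents $\caD$ by a basis whose corners are the matrix units, and normalizes the spectral radius of $T_\bb$ to $1$. Put
\[
p=n_0(k_R+1),\qquad q=n_0(k_L+1).
\]
The basic properties of these models are as follows.

\begin{thm}[{\cite[Theorem 1.18]{O1}}]\label{known}
Let $\bb\in\Class(n,n_0,k_R,k_L)$ and $m\ge2l_\bb$. Then $H_{\Phi_{m,\bb}}$ is gapped, and its kernel on $N\ge m$ sites is $\Ran\Gamma_N$. The weak-$*$ limit points of its finite volume ground states on $[0,\infty)$, resp.\ $(-\infty,-1]$, form a convex set affinely isomorphic to the state space of $\Mat_p$, resp.\ $\Mat_q$.
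\end{thm}

The further hypothesis $n^m>pq$ made in \cite{O1} is automatic, since $pq=\dim\caK_{l_\bb}(\bb)\le n^{l_\bb}$. We prove the following.

\begin{thm}\label{main}
Let $\bb\in\Class(n,n_0,k_R,k_L)$, $\bb'\in\Class(n,n_0',k_R',k_L')$, $m\ge2l_\bb$ and $m'\ge2l_{\bb'}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $n_0(k_R+1)=n_0'(k_R'+1)$ and $n_0(k_L+1)=n_0'(k_L'+1)$.
\item[(ii)] $H_{\Phi_{m,\bb}}\simeq_IH_{\Phi_{m',\bb'}}$.
\item[(iii)] $H_{\Phi_{m,\bb}}\simeq_{II}H_{\Phi_{m',\bb'}}$.
\end{enumerate}
\end{thm}

The equivalence of (i) and (iii) is \cite[Theorem 1.8]{O3}, and (ii) strengthens it. Our contribution is the proof that (i) implies (ii). That (iii) implies (i) is a direct application of \cite{BMNS}, here as in \cite{O3}.

\subsection{Bulk classification}

A state $\varphi$ on $\caA_\bbZ$ is a \emph{ground state} of $\Phi\in\caJ$ if $\lim_{I\to\bbZ}\varphi(A^*[H_{\Phi,I},A])\ge0$ for all local $A$. The dynamics is then implemented in the GNS representation by an operator $H_\varphi\ge0$ that annihilates the cyclic vector. We say that $\Phi$ has \emph{bulk gap} $\gamma>0$ if, for every ground state $\varphi$, the kernel of $H_\varphi$ is one-dimensional and $H_\varphi$ has no spectrum in $(0,\gamma)$.

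\begin{defn}
We write $H_{\Phi_0}\simeq_BH_{\Phi_1}$ if $\Phi_0$ and $\Phi_1$ are joined by a continuous path in some $\caJ_m$ whose members have a common bulk gap. The set $\caJ_{FB}$ consists of the $\Phi\in\caJ$ that have a unique ground state and a bulk gap, and for which $\ker H_{\Phi,[0,N-1]}$ is nonzero for all $N$ and has bounded dimension.
\end{defn}

The path constructed for Theorem \ref{main} also yields \cite[Theorem 1.12]{O3}.

\begin{thm}\label{bulk}
If $\Phi_0,\Phi_1\in\caJ_{FB}$, then $H_{\Phi_0}\simeq_BH_{\Phi_1}$.
\end{thm}

\section{Paths of gapped parent Hamiltonians}

In this section we adapt the gap argument of \cite{FNW} to matrix product vectors with restricted boundary conditions.

\begin{defn}
Let $\bb$ be a tuple in $\Mat_k$, and let $P,Q\in\Mat_k$ be orthogonal projections of ranks $p,q\ge1$. Put $\caG_N=\Gamma_N(P\Mat_kQ)$. The triple $(\bb,P,Q)$ is \emph{regular} if the following hold.
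\begin{description}
\item[(R1)] For some $r>0$, the maps $r^{-N}T_\bb^N$ converge to a map $T_\infty$ of rank one. As $T_\infty$ is positive, we can write $T_\infty(Z)=\Tr(\rho Z)e$ with $e,\rho\ge0$.
\item[(R2)] $PeP$ is invertible on $\Ran P$, and $Q\rho Q$ is invertible on $\Ran Q$.
\item[(R3)] $\caG_{N+1}\subset(\caG_N\otimes\cc^n)\cap(\cc^n\otimes\caG_N)$ for $N\ge k$.
\end{description}
For an interval $I$, let $G_I\in\caA_I$ be the projection onto $\caG_{|I|}$. The \emph{parent interaction} $\Phi_m$ of the triple assigns $1-G_I$ to each interval $I$ of length $m$.
\end{defn}

Condition (R1) says that $r$ is an algebraically simple eigenvalue of $T_\bb$ and that all other eigenvalues have smaller modulus. The spectral radius of a positive map is always an eigenvalue. Hence, by finite-dimensional perturbation theory, (R1) and (R2) define an open set of tuples, on which $r$ and $T_\infty$ are continuous and the convergence in (R1) is locally uniform.

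\begin{prop}\label{gap}
Let $\bb(t)$, $t\in[0,1]$, be a smooth path such that each $(\bb(t),P,Q)$ is regular. For all large $m$, the parent interaction $\Phi_m(t)$ is smooth in $t$, and for all $t$ and $|I|\ge m$,
\[
\ker H_{\Phi_m(t),I}=\Ran G_I(t),\qquad H_{\Phi_m(t),I}\ge\frac1{2m}\bigl(1-G_I(t)\bigr).
\]
\end{prop}

\begin{proof}
Rescaling $\bb(t)$ does not change $\caG_N$, so we assume $r=1$. We write $T=T_{\bb(t)}$ and omit $t$. By compactness, all constants and limits below are uniform in $t$.

\emph{Step 1.} Let $u,u'$ run through an orthonormal basis of $\Ran P$, and $v,v'$ through one of $\Ran Q$. As $N\to\infty$,
\[
\ip{\Gamma_N(\kb uv)}{\Gamma_N(\kb{u'}{v'})}=\ip u{T^N(\kb v{v'})u'}\longrightarrow\ip u{eu'}\ip{v'}{\rho v}.
\]
By (R2) the limiting Gram matrix is positive definite. So there is $c>0$ such that, for large $N$,
\begin{equation}\label{below}
\|\Gamma_N(Z)\|\ge c\|Z\|_2,\qquad Z\in P\Mat_kQ .
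\end{equation}
In particular $\caG_N$ has dimension $pq$ and depends smoothly on $t$. From now on $\Gamma_N$ is restricted to $P\Mat_kQ$, with the Hilbert--Schmidt norm.

\emph{Step 2.} Let $I_1,I_2,I_3$ be consecutive intervals of lengths $N_1,N_2,N_3$, with $N_2$ large. Write $G_{12}=G_{I_1\cup I_2}$, and similarly $G_{23}$, $G_{123}$. The maps $U=\Gamma_{N_1+N_2}\otimes1$ and $V=1\otimes\Gamma_{N_2+N_3}$ have the same ranges as $G_{12}$ and $G_{23}$. For words $w,w'$ of lengths $N_1,N_3$, the entries of $U^*V$ are
\[
\bigl\langle\Gamma_{N_1+N_2}(\kb uv)\otimes\psi_{w'},\ \psi_w\otimes\Gamma_{N_2+N_3}(\kb{u'}{v'})\bigr\rangle
=\ip{B_w^*u}{T^{N_2}(\kb v{B_{w'}v'})u'}.
\]
The sums $\sum_{|w|=N}\|B_w\|_2^2=\Tr T^N(1)$ are bounded in $N$. Therefore replacing $T^{N_2}$ by $T_\infty$ changes this matrix by at most $C\|T^{N_2}-T_\infty\|$ in Hilbert--Schmidt norm, with $C$ independent of the lengths. The new entries are
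\[
\ip{B_w^*u}{eu'}\,\ip{B_{w'}v'}{\rho v}.
\]
They form the tensor product of a matrix with $p$ rows and a matrix with $q$ columns, which has rank at most $pq$. Now $G_{12}G_{23}=(U^+)^*(U^*V)V^+$, and the pseudo-inverses $U^+,V^+$ have norm at most $c^{-1}$. So the $(pq+1)$-st singular value of $G_{12}G_{23}$ is at most $c^{-2}C\|T^{N_2}-T_\infty\|$.

By (R3), $G_{12}G_{23}$ is the orthogonal direct sum of the rank $pq$ projection $G_{123}$ and the contraction $G_{12}G_{23}-G_{123}$. That singular value is thus the norm of this contraction. Hence there is an $l\ge k$ such that
\begin{equation}\label{angle}
\|G_{12}G_{23}-G_{123}\|\le\tfrac14\qquad\text{whenever }|I_2|\ge l .
\end{equation}
In particular, $\Ran G_{12}\cap\Ran G_{23}=\Ran G_{123}$.

\emph{Step 3.} Let $|I|\ge m\ge3l$. Cut $I$ into consecutive blocks $I_1,I_2,\dots$ of length $l$, except that the last has length in $[l,2l)$. Put $F_j=1-G_{I_j\cup I_{j+1}}$ and $K=\sum_jF_j$. By Step 2 and induction, both $K$ and $H_{\Phi_m,I}$ have kernel $\Ran G_I$. By \eqref{angle} and Lemma \ref{twoproj},
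\[
F_jF_{j+1}+F_{j+1}F_j\ge-\tfrac14(F_j+F_{j+1}).
\]
Also $F_iF_j\ge0$ for $|i-j|\ge2$. So $K^2\ge\frac12K$, that is, $K\ge\frac12(1-G_I)$. Finally, each $I_j\cup I_{j+1}$ lies in an interval $I'\subset I$ of length $m$, and then $F_j\le1-G_{I'}$. Each $I'$ is used at most $m$ times, so $K\le mH_{\Phi_m,I}$.
\end{proof}

Let $\approx$ be the equivalence relation on regular triples generated by two moves: following a path as in Proposition \ref{gap}, and passing to a triple with the same spaces $\caG_N$ for all large $N$. The second move may change $k$. By Proposition \ref{gap}, equivalent triples have type I-$C^1$-equivalent parent Hamiltonians for all large $m$.

\section{$C^1$-classification of $\Class(n,n_0,k_R,k_L)$}

In this section $n_0$ and $p,q\ge n_0$ are fixed, and $k=p+q-n_0$. We consider tuples of the form
\begin{equation}\label{block}
B_\mu=\begin{pmatrix}a_\mu&x_\mu&z_\mu\\0&\omega_\mu&y_\mu\\0&0&b_\mu\end{pmatrix}
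\quad\text{on}\quad\cc^{p-n_0}\oplus\cc^{n_0}\oplus\cc^{q-n_0}.
\end{equation}
Blocks of size zero are omitted. Let $P$ project onto the first two summands and $Q$ onto the last two. We write $\bb$ also for the triple $(\bb,P,Q)$. Let $B^R_\mu\in\Mat_p$ and $B^L_\mu\in\Mat_q$ be the compressions of $B_\mu$ to $\Ran P$ and $\Ran Q$.

\subsection{A linear test for regularity}

\begin{defn}
A tuple \eqref{block} is \emph{admissible} if the following hold.
\begin{enumerate}
\item The tuples $(a_\mu)$ and $(b_\mu)$ are block upper triangular. Each of their diagonal blocks is either $\lambda\oo$ with $|\lambda|<1$, or the $1\times1$ zero tuple, for which we set $\lambda=0$. We call these numbers $\lambda$ the \emph{weights}.
\item The map $Z\mapsto PZQ$ is injective on $\caK_N(\bb)$ for $N\ge k$.
\end{enumerate}
An admissible tuple is \emph{non-split} if $\oo$ is primitive and, for every weight $\lambda$, each of the systems
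\begin{equation}\label{test}
JB^R_\mu=\lambda\omega_\mu J\quad(1\le\mu\le n),\qquad\qquad B^L_\mu J'=\lambda J'\omega_\mu\quad(1\le\mu\le n)
\end{equation}
has only the zero solution. Here $J:\cc^p\to\cc^{n_0}$ and $J':\cc^{n_0}\to\cc^q$.
\end{defn}

The last condition is analogous to the Hautus test of control theory \cite{H}. It takes the place of the characterization in \cite[Section 3.1]{O3}. Taking adjoints and reversing the order of the basis exchanges the two systems, and exchanges $P$ with $Q$.

\begin{lem}\label{regular}
A non-split tuple is regular, and $\caG_N=\Ran\Gamma_N$ for $N\ge k$.
\end{lem}

\begin{proof}
A vector $\sum_w\xi_w\psi_w$ is orthogonal to $\caG_N$ if and only if $P(\sum_w\xi_wB_w)Q=0$. It is orthogonal to $\Ran\Gamma_N$ if and only if $\sum_w\xi_wB_w=0$. So the two spaces agree for $N\ge k$, and (R3) follows from
\[
\Gamma_{N+1}(Z)=\sum_\mu\Gamma_N(ZB_\mu^*)\otimes\psi_\mu=\sum_\mu\psi_\mu\otimes\Gamma_N(B_\mu^*Z).
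\]

Rescale $\bb$ so that $T_\oo$ has spectral radius $1$. The map $T_\bb$ is block triangular, with one diagonal block for each pair of diagonal blocks of $\bb$. One of these is $T_\oo$. Every other is zero or $\lambda\overline{\lambda'}\,T_\oo$ with $|\lambda\lambda'|<1$. Lemma \ref{PF} now gives (R1) with $r=1$.

The transfer map of $(b_\mu)$ has spectral radius less than $1$, so $(1-P)T_\bb^N(1)(1-P)\to0$. Thus $\Ran e\subset\Ran P$. Moreover $\Ran e$ is invariant under each $B_\mu$, because $B_\mu eB_\mu^*\le T_\bb(e)=e$.

Suppose $\Ran e\ne\Ran P$, and choose a maximal proper invariant subspace of $\Ran P$ containing $\Ran e$. The quotient is irreducible. By the Jordan--H\"older theorem, it is isomorphic to $\oo$, to $\lambda\oo$ for a nonzero weight $\lambda$, or, if $0$ is a weight, to the $1\times1$ zero tuple. In each case we obtain $J\ne0$ with $Je=0$ and $JB^R_\mu=\lambda\omega_\mu J$, where $\lambda$ is $1$ or a weight. A weight is excluded by \eqref{test}. If $\lambda=1$, then
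\[
T_\oo^N(JJ^*)=JT_\bb^N(P)J^*\longrightarrow\Tr(\rho P)\,JeJ^*=0,
\]
contrary to Lemma \ref{PF}. Hence $\Ran e=\Ran P$. The same argument for the adjoint tuple gives $\Ran\rho=\Ran Q$, and (R2) follows.
\end{proof}

To find paths we go around finitely many points in the complex plane, as is done for primitive tuples in \cite{SW}.

\begin{lem}\label{line}
Let $\bb(s)$, $s\in\cc$, $|s|\le1$, be admissible tuples whose entries and weights are polynomials in $s$. If $\bb(0)$ and $\bb(1)$ are non-split, then $\bb(0)\approx\bb(1)$.
\end{lem}

\begin{proof}
Fix $N$ with $\caK_N(\oo(0))=\Mat_{n_0}$. The condition $\caK_N(\oo(s))=\Mat_{n_0}$ and the conditions on \eqref{test} say that finitely many matrices, polynomial in $s$, have full rank. They hold at $s=0$, and hence outside a finite set. Join $0$ to $1$ by a smooth arc in the disc whose interior avoids this set, and apply Lemma \ref{regular}.
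\end{proof}

\subsection{Deformation to nilpotent edges}

We say that a tuple \eqref{block} has \emph{nilpotent edges} if all $a_\mu$ and $b_\mu$ are strictly upper triangular. Then $a_w=b_w=0$ for $|w|\ge k$, so the tuple is admissible, with all weights zero.

\begin{prop}\label{fixed}
\begin{enumerate}
\item Any two non-split tuples with nilpotent edges and the same $n_0,p,q$ are equivalent under $\approx$.
\item Every $\bb\in\Class(n,n_0,k_R,k_L)$ is non-split, and is equivalent to a non-split tuple with nilpotent edges and the same $n_0,p,q$.
\end{enumerate}
\end{prop}

We first construct the intermediate tuples. Let $f$ denote a column vector, of the appropriate size, all of whose entries are $1$.

\begin{lem}\label{model}
For primitive $\oo$ there are tuples $(X_\mu),(Y_\mu)$ in $\Mat_{n_0}$ with the following property. Let $M_-\in\Mat_{k_R}$ and $M_+\in\Mat_{k_L}$ be upper triangular, with diagonal entries of modulus less than $1$, and let $(z_\mu)$ be arbitrary. Then the tuple $\bb[M_-,M_+]$ given by
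\[
\begin{pmatrix}\omega_\mu\otimes M_-&X_\mu\otimes f&z_\mu\\0&\omega_\mu&Y_\mu\otimes f^*\\0&0&\omega_\mu\otimes M_+\end{pmatrix}
\]
is admissible. It is non-split if $f$ is cyclic for $M_-$ and for $M_+^*$.
\end{lem}

\begin{proof}
The weights are the diagonal entries of $M_\pm$. An element of $\caK_N$ with middle block $Z_0$ has outer diagonal blocks $Z_0\otimes M_\pm^N$. This proves admissibility.

By Lemma \ref{PF}, $T_\oo(e_0)=re_0$ for some invertible $e_0$, where $r>0$ is the spectral radius. The $nn_0\times n_0$ matrix formed by stacking the $e_0\omega_\mu^*$ has a left kernel of dimension at least $(n-1)n_0\ge n_0$. So we can choose $(X_1\ \cdots\ X_n)$ of rank $n_0$ with
\begin{equation}\label{gauge}
\sum_\mu X_\mu e_0\omega_\mu^*=0 .
\end{equation}
This is the usual gauge condition for tangent vectors to MPS \cite{TDVP}.

Let $|\lambda|<1$, and let $J=(J_-\ J_0)$ solve the first system in \eqref{test}. With $L_j=J_-(1\otimes M_-^jf)\in\Mat_{n_0}$, the system gives
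\[
L_0X_\mu+J_0\omega_\mu=\lambda\omega_\mu J_0,\qquad L_{j+1}\omega_\mu=\lambda\omega_\mu L_j\quad(j\ge0).
\]
Multiply the first equation on the right by $e_0\omega_\mu^*$ and sum over $\mu$. By \eqref{gauge}, we get $rJ_0e_0=\lambda T_\oo(J_0e_0)$, so $J_0=0$. Since $(X_1\ \cdots\ X_n)$ and $(\omega_1\ \cdots\ \omega_n)$ have rank $n_0$, it follows that $L_0=0$, and then that all $L_j=0$. As $f$ is cyclic, $J_-=0$. For the second system, choose $(Y_\mu^*)$ in the same way for the primitive tuple $(\omega_\mu^*)$, and take adjoints.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
For the first part, apply Lemma \ref{line} to the complex line through the two tuples.

For the second part, write $\cc^{n_0}\otimes\cc^{k_R+k_L+1}=\bigoplus_i\cc^{n_0}$ and group the summands into $i<0$, $i=0$ and $i>0$. By (C2), every tuple in $\Mat_{n_0}\otimes\caD\Lambda$ has the form \eqref{block}, with diagonal blocks $\lambda_i\oo$. Its words of length $N$ lie in $\Mat_{n_0}\otimes\caD\Lambda^N$, which $Z\mapsto PZQ$ maps bijectively onto $P\Mat_kQ$. So every such tuple is admissible.

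\emph{Step 1: $\bb$ is non-split.} Let $N\ge l_\bb$. By (C3), the corner $PZQ$ of an element $Z\in\caK_N(\bb)$ can be prescribed arbitrarily. In particular $\oo$ is primitive. If $J=(J_-\ J_0)$ solves the first system in \eqref{test}, then $JB^R_w=\lambda^N\omega_wJ$ for $|w|=N$. Taking linear combinations in the second block column gives
\[
J_-Z_-+J_0Z_0=\lambda^NZ_0J_0
\]
for all matrices $Z_-,Z_0$ of the appropriate sizes. The choice $Z_-=0$, $Z_0=1$ gives $J_0=0$, and then $J_-=0$. The second system is symmetric.

\emph{Step 2: removing $\caD$.} This step uses a rescaling from \cite[Section 3.2]{O3}. Let $\omega_\mu,x_\mu,y_\mu,z_\mu$ be the blocks of $\bb$, take $X_\mu,Y_\mu$ from Lemma \ref{model}, and put
\[
x_\mu(s)=sx_\mu+(1-s)X_\mu\otimes f,\qquad y_\mu(s)=sy_\mu+(1-s)Y_\mu\otimes f^*.
\]
There are unique $a_\mu(s),b_\mu(s)$ for which the first of the matrices
\[
\tilde B_\mu(s)=\begin{pmatrix}a_\mu(s)&sx_\mu(s)&s^2z_\mu\\0&\omega_\mu&sy_\mu(s)\\0&0&b_\mu(s)\end{pmatrix},\qquad
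B_\mu(s)=\begin{pmatrix}a_\mu(s)&x_\mu(s)&z_\mu\\0&\omega_\mu&y_\mu(s)\\0&0&b_\mu(s)\end{pmatrix}
\]
lies in $\Mat_{n_0}\otimes\caD\Lambda$. They are polynomials in $s$. By uniqueness, $\bb(1)=\bb$ and $\tilde B_\mu(0)=\omega_\mu\otimes\Lambda$. Writing $\Lambda=\Lambda_-\oplus1\oplus\Lambda_+$, we get $\bb(0)=\bb[\Lambda_-,\Lambda_+]$. This tuple is non-split by (C1) and Lemma \ref{model}, since $f$ is cyclic for a diagonal matrix with distinct entries.

For $s\ne0$, the tuple $\bb(s)$ is conjugate to $\tilde\bb(s)$ by the block matrix $\diag(s^{-1},1,s)$. It is therefore admissible, with weights $\lambda_i$, $i\ne0$. Lemma \ref{line} gives $\bb\approx\bb[\Lambda_-,\Lambda_+]$.

\emph{Step 3: removing $\Lambda$.} Let $S_-,S_+$ be the upper triangular nilpotent Jordan blocks of sizes $k_R,k_L$. Then $f$ is cyclic for $S_-$ and for $S_+^*$. So $\bb[S_-,S_+]$ is non-split, and it has nilpotent edges. Apply Lemma \ref{line} to $\bb[s\Lambda_-+(1-s)S_-,\ s\Lambda_++(1-s)S_+]$.
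\end{proof}

\section{Classification of $\ClassA'$}

In this section we remove the dependence on $n_0$ and prove Theorem \ref{main}.

\subsection{A path without singularity}

Fix $p,q\ge n_0$. Consider the tilings of $N$ sites by a short tile $\psi_1$ of weight $1$ and a long tile $\psi_2^{\otimes n_0}$ of weight $s\ge0$. Let $\Omega_N$ be their weighted sum. (Similar monomer--dimer states occur, for a different purpose, in \cite{NWY}.) Thus $\Omega_N=0$ for $N<0$, $\Omega_0=1$, and for $N\ge1$,
\begin{equation}\label{rec}
\Omega_N=\psi_1\otimes\Omega_{N-1}+s\,\psi_2^{\otimes n_0}\otimes\Omega_{N-n_0}
=\Omega_{N-1}\otimes\psi_1+s\,\Omega_{N-n_0}\otimes\psi_2^{\otimes n_0}.
\end{equation}
Let $\mathcal T_N(s)$ be the span of the vectors
\[
\xi^N_{ij}=\psi_2^{\otimes i}\otimes\Omega_{N-i-j}\otimes\psi_2^{\otimes j},\qquad0\le i<p,\quad0\le j<q .
\]
At $s=0$ these are product vectors, and they do not depend on $n_0$. We give two matrix product representations of $\mathcal T_N(s)$.

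For the first, index a basis of $\cc^{p+q-1}$ by $1-p,\dots,q-1$. Let $P_0$ and $Q_0$ project onto the indices $\le0$ and $\ge0$, respectively. Define $\bbV(s)$ by
\[
V_1=E_{00},\qquad V_2=\sum_{i=1-p}^{q-2}E_{i,i+1}+sE_{0,1-n_0},\qquad V_\mu=0\quad(\mu\ge3).
\]

\begin{lem}\label{first}
The triple $(\bbV(s),P_0,Q_0)$ has $\caG_N=\mathcal T_N(s)$. There is $s_0>0$ such that it is regular for $0\le s\le s_0$.
\end{lem}

\begin{proof}
Read a nonzero entry $(V_\mu)_{uv}$ as a weighted arrow $u\to v$ with label $\mu$. Then $\Gamma_N(E_{uv})$ is the weighted sum of the label vectors $\psi_w$ of the walks of length $N$ from $u$ to $v$. A walk from $-i$ to $j$, with $i,j\ge0$, first reaches $0$ after $i$ steps labelled $2$. It then makes excursions from $0$, each of which is a tile. It ends with $j$ steps labelled $2$. Hence $\Gamma_N(E_{-i,j})=\xi^N_{ij}$.

Let $N\ge p+q-1$. For $i\ge1$ we have $\xi^{N+1}_{ij}=\psi_2\otimes\xi^N_{i-1,j}$, while \eqref{rec} gives
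\[
\xi^{N+1}_{0j}=\psi_1\otimes\xi^N_{0j}+s\,\psi_2\otimes\xi^N_{n_0-1,j}.
\]
As $n_0\le p$, this shows $\caG_{N+1}\subset\cc^n\otimes\caG_N$. The other inclusion in (R3) is symmetric, and uses $n_0\le q$.

At $s=0$, the only nonzero words of length $N$ are $V_2^iV_1^{N-i-j}V_2^j=E_{-i,j}$, with $i<p$ and $j<q$. Therefore
\begin{equation}\label{zero}
T_{\bbV(0)}^N(Z)=\Tr(Q_0Z)\,P_0 .
\end{equation}
So (R1) and (R2) hold at $s=0$. Being open conditions, they hold for small $s$.
\end{proof}

\begin{lem}\label{second}
For $s>0$ there is a non-split tuple $\bbW$ of the form \eqref{block}, with nilpotent edges, such that $\caG_N=\mathcal T_N(s)$ for $N\ge p+q-n_0$.
\end{lem}

\begin{proof}
Take a directed cycle $c_0\to c_1\to\cdots\to c_{n_0-1}\to c_0$, with indices modulo $n_0$. Attach a directed chain of $p-n_0$ new vertices leading into $c_1$, and a directed chain of $q-n_0$ new vertices leading out of $c_{-1}$. Let $W_1=E_{c_0c_0}$, let $W_2$ be $s^{1/n_0}$ times the adjacency matrix, and let $W_\mu=0$ for $\mu\ge3$. List the incoming chain, the cycle and the outgoing chain in this order, following the arrows. Then $\bbW$ has the form \eqref{block}, with nilpotent edges. Its middle block $\oo$ is primitive, since the words $\omega_2^i\omega_1^{2n_0-1-i-j}\omega_2^j$, $0\le i,j<n_0$, give nonzero multiples of all the matrix units.

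Suppose $JW^R_\mu=0$ for all $\mu$, and let $J_u$ be the column of $J$ at a vertex $u$ of the incoming chain or the cycle. From $\mu=1$ we get $J_{c_0}=0$. From $\mu=2$ we get $\sum_{u\to v}J_u=0$ for each $v$ in the incoming chain or the cycle. Every $u\ne c_0$ has such a successor $v$, whose only other possible predecessor is $c_0$. Thus $J=0$. Reversing the arrows treats the second system in \eqref{test}, so $\bbW$ is non-split.

From each vertex $u$ of the incoming chain or the cycle, there is exactly one walk that ends at its first visit to $c_0$. Its length $i(u)$ takes each of the values $0,\dots,p-1$ once. Likewise, each vertex $v$ of the cycle or the outgoing chain is reached by exactly one walk that starts at $c_0$ and does not return there. Its length $j(v)$ takes each of the values $0,\dots,q-1$ once. Deleting $c_0$ leaves no cycles, so every walk of length $N\ge p+q-n_0$ visits $c_0$. The excursions from $c_0$ are again the two tiles, with weights $1$ and $s$. Hence
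\[
\Gamma_N(E_{uv})=s^{(i(u)+j(v))/n_0}\,\xi^N_{i(u),j(v)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $\bbW$ from Lemma \ref{second} with $s=s_0$. For $\bb\in\Class(n,n_0,k_R,k_L)$, Proposition \ref{fixed} and Lemmas \ref{first} and \ref{second} give
\begin{equation}\label{chain}
(\bb,P,Q)\approx(\bbW,P,Q)\approx(\bbV(s_0),P_0,Q_0)\approx(\bbV(0),P_0,Q_0).
\end{equation}
The last triple depends only on $p$ and $q$.

Assume (i). Then $\bb\approx\bb'$ by \eqref{chain}. By Proposition \ref{gap} and Lemma \ref{regular}, $H_{\Phi_{\tilde m,\bb}}\simeq_IH_{\Phi_{\tilde m,\bb'}}$ for all large $\tilde m$. By Theorem \ref{known}, $H_{\Phi_{m,\bb}}$ and $H_{\Phi_{\tilde m,\bb}}$ are gapped and have the same kernel on long intervals. Their convex combinations have that kernel too, and a gap at least the smaller of the two gaps. So they are type I-$C^1$-equivalent. The same holds for $\bb'$, and (ii) follows.

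To deduce (iii) from (ii), take $0<\varepsilon_N<\gamma$.

Assume (iii), and let $\Phi(t)$ be a path realizing it. Let $\caS(t)$ be the set of weak-$*$ limit points, on $\caA_{[0,\infty)}$, of states supported in the spectral subspace of $H_{\Phi(t),[0,N-1]}$ for $[\alpha(t),\beta(t)]$. By \cite[Theorem 5.5]{BMNS}, along a $C^1$ path in $\caJ_m$ on which this part of the spectrum is uniformly separated from the rest, the sets $\caS(t)$ are carried onto one another by automorphisms of $\caA_{[0,\infty)}$. Applying this to each $C^1$ piece shows that $\caS(0)$ and $\caS(1)$ are affinely isomorphic. At $t=0,1$, the spectral subspace is the kernel once $\varepsilon_N$ is smaller than the gap. By Theorem \ref{known}, the state spaces of $\Mat_{n_0(k_R+1)}$ and $\Mat_{n_0'(k_R'+1)}$ then have the same dimension. This is the first equality in (i), and the left half chain gives the second.\qed

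\section{Bulk classification}

Here we deduce Theorem \ref{bulk} from \eqref{chain}. The reduction to primitive tuples, and the uniqueness argument by finite energy and quasi-equivalence, follow \cite[Section 5]{O3}.

\subsection{Regular triples and their bulk ground states}

Let $(\bb,P,Q)$ be regular and normalized so that $r=1$, and write $T=T_\bb$. For an observable $A$ on $N$ consecutive sites, put
\[
T_A(Z)=\sum_{|w|=|w'|=N}\ip{\psi_w}{A\psi_{w'}}B_wZB_{w'}^*,\qquad\varphi(A)=\Tr\bigl(\rho\,T_A(e)\bigr).
\]
The map $A\otimes Z\mapsto T_A(Z)$ is completely positive, with norm $\|T^N(1)\|$ bounded in $N$. Since $TT_\infty=T_\infty T=T_\infty^2=T_\infty$, the formula for $\varphi$ defines a translation invariant state, and $T_\infty T_AT_\infty=\varphi(A)T_\infty$. We call $\varphi$ the \emph{bulk state} of the triple.

Suppose $I$ has $N_1$ further sites to the left of $A$ and $N_3$ to the right. The entries of $\Gamma_{|I|}^*(A-\varphi(A))\Gamma_{|I|}$ are $\ip u{T^{N_1}T_{A-\varphi(A)}T^{N_3}(\kb v{v'})u'}$. By (R1) and \eqref{below}, there are therefore $\delta_L\to0$, independent of $A$ and $N$, such that
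\begin{equation}\label{local}
\|G_IAG_I-\varphi(A)G_I\|\le\delta_L\|A\|\qquad\text{if }N_1,N_3\ge L .
\end{equation}
Taking $A=G_{I'}$ and using (R3), we find $\varphi(G_{I'})=1$ for all long $I'$. By \eqref{local}, no other state has this property, so $\varphi$ is pure.

\begin{lem}\label{unique}
Let $\Phi\in\caJ$ and $\gamma>0$. Suppose that $\varphi(\Phi(S))=0$ for all $S$, and that $H_{\Phi,I}\ge\gamma(1-G_I)$ for all long $I$. Then $\varphi$ is the only ground state of $\Phi$, and $\Phi$ has bulk gap $\gamma$.
\end{lem}

\begin{proof}
For local $A$ we have $\varphi(A^*[H_{\Phi,I},A])=\varphi(A^*H_{\Phi,I}A)\ge\gamma\,\varphi(A^*(1-G_I)A)$. By \eqref{local} and $\varphi(G_I)=1$, this gives
\begin{equation}\label{form}
\lim_{I\to\bbZ}\varphi(A^*[H_{\Phi,I},A])\ge\gamma\bigl(\varphi(A^*A)-|\varphi(A)|^2\bigr).
\end{equation}
So $\varphi$ is a ground state. Local vectors form a core for $H_\varphi$, so \eqref{form} is equivalent to $H_\varphi\ge\gamma(1-\kb\Omega\Omega)$, where $\Omega$ is the cyclic vector.

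The ground states are the closed convex hull of the pure ones \cite[Theorem 5.3.37]{BR}. It remains to show that a pure ground state $\varphi'$ equals $\varphi$. Among the states that agree with it outside $I$, the state $\varphi'$ minimizes the expectation of $\sum_{S\cap I\ne\emptyset}\Phi(S)$ \cite[Theorem 6.2.52]{BR}. In the state $\varphi|_{\caA_I}\otimes\varphi'|_{\caA_{I^c}}$ only boundary terms contribute to this expectation. Hence $\sum_S\varphi'(\Phi(S))<\infty$. It follows that $\Pi=G_{[-N,-R]}G_{[R,N]}$ satisfies $\varphi'(1-\Pi)\le\eta_R$ for all large $N$, where $\eta_R\to0$ as $R\to\infty$. Also $\varphi(\Pi)=1$.

Let $A$ be local and supported outside $[-R-L,R+L]$, and take $N$ large. The linear map estimated in \eqref{local} has values in a $pq\times pq$ matrix algebra, so its completely bounded norm is at most $(pq)^2\delta_L$. Applying this on both intervals gives a scalar $\kappa$, with $|\kappa|\le\|A\|$, such that $\|\Pi(A-\kappa)\Pi\|\le2(pq)^2\delta_L\|A\|$. By the Cauchy--Schwarz inequality,
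\[
|\varphi'(A)-\varphi(A)|\le\bigl(4(pq)^2\delta_L+4\sqrt{\eta_R}\bigr)\|A\| .
\]
Two pure states whose difference tends to zero in norm outside large intervals are unitarily equivalent \cite[Corollary 2.6.11]{BR}. So $\varphi'$ is given by a unit vector $\xi$ in the irreducible GNS representation of $\varphi$. As $\varphi'$ is invariant under the dynamics, $H_\varphi\xi=E\xi$ for some $E\ge0$, and $H_{\varphi'}=H_\varphi-E$. Positivity of $H_{\varphi'}$ forces $E=0$. Thus $\xi\in\cc\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{bulk}}

We use the following consequence of \cite[Theorem 1.2]{M} and \cite{FNW2}. If a translation invariant pure state vanishes on every term of some $\Phi\in\caJ$ with $\sup_N\dim\ker H_{\Phi,[0,N-1]}<\infty$, then it is the bulk state of $(\oo,1,1)$ for a primitive tuple $\oo$.

Let $\Phi\in\caJ_{FB}$. Its ground state $\varphi$ is unique, and hence pure and translation invariant. It vanishes on every $\Phi(S)$, because limits of finite volume ground states are ground states. Let $\oo$, in $\Mat_{n_0}$, be a corresponding normalized primitive tuple. Then $\oo\in\Class(n,n_0,0,0)$, so \eqref{chain} applies with $p=q=n_0$. For large $m$ we follow three paths.
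\begin{enumerate}
\item The segment $(1-t)\Phi+t\Phi_{m,\oo}$. Its only ground state is $\varphi$, by assumption for $t=0$ and by Lemma \ref{unique} for $t>0$. Inequality \eqref{form} holds at both ends, and its left side is affine in $t$. So there is a common bulk gap.
\item The path of parent interactions given by \eqref{chain}. By Proposition \ref{gap} and Lemma \ref{unique}, it has bulk gap $1/(2m)$.
\item The segment from the parent interaction of $(\bbV(0),P_0,Q_0)$ to the on-site interaction $\Psi(\{x\})=1-\kb{\psi_1}{\psi_1}$. By \eqref{zero} and $Q_0V_\mu(0)P_0=\delta_{\mu1}E_{00}$, the bulk state of this triple is the product state given by $\psi_1$. Since $\psi_1^{\otimes|I|}\in\Ran G_I$, we have $H_{\Psi,I}\ge1-G_I$. So Lemma \ref{unique} applies on the whole segment with $\gamma=1/(2m)$.
\end{enumerate}
Thus $H_\Phi\simeq_BH_\Psi$ for every $\Phi\in\caJ_{FB}$, which proves the theorem.\qed

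\appendix
\section{Primitive tuples and pairs of projections}

We record two standard facts. The first is the Perron--Frobenius theorem for primitive tuples \cite{EHK,SPWC}; see also \cite[Section 3]{BO}.

\begin{lem}\label{PF}
If $\oo$ is primitive, the spectral radius $r$ of $T_\oo$ is positive, and there are positive definite $e_0,\rho_0$ such that $r^{-N}T_\oo^N(Z)\to\Tr(\rho_0Z)e_0$ for all $Z$.
\end{lem}

\begin{lem}[\cite{FNW}]\label{twoproj}
Let $G,G'$ be orthogonal projections on a finite-dimensional space with $\|GG'-G\wedge G'\|\le\delta$. Then $F=1-G$ and $F'=1-G'$ satisfy $FF'+F'F\ge-\delta(F+F')$.
\end{lem}

\begin{proof}
The space is an orthogonal sum of common eigenvectors of $G,G'$ and of invariant planes in which their ranges are lines at an angle $\theta\in(0,\pi/2)$. In each such plane $\cos\theta\le\delta$, and $F+F'$ has eigenvalues $1\pm\cos\theta$. Hence $(F+F')^2\ge(1-\delta)(F+F')$, which is the claim.
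\end{proof}

\end{document}
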